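\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Szemer\'edi's theorem under limited independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conlon and Gowers, and Schacht, showed that Szemer\'edi's theorem for $k$-term progressions holds relative to a random subset of $[N]$ down to density $N^{-1/(k-1)}$. The transference principle of Green and Tao uses only correlations of bounded order, but is known only at much higher densities. We prove that a gap is unavoidable. There are sets whose correlations of every fixed order are asymptotically those of a random set, and relative to which Szemer\'edi's theorem fails, at density $N^{-3/8-\eps}$ for $k=3$ and $N^{-k^{-2+\eps}}$ for large $k$. For corners in $[N]^r$ we show that the critical exponent is $2^{-r+O(\log r)}$, against $1/r$ in the random case. In particular, asymptotics of Hardy--Littlewood type do not by themselves imply the expected bound for narrow progressions in dense subsets of the primes.
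\end{abstract}

\maketitle

\section{Introduction}

Let $F=\{v_0,\ldots,v_{k-1}\}\subset\ZZ^r$, with $v_0=0$, be either the progression $P_k=\{0,1,\ldots,k-1\}$, where $k\geq3$ and $r=1$, or the corner $C_r=\{0,e_1,\ldots,e_r\}$, where $r\geq2$ and $k=r+1$. A \emph{copy} of $F$ is a set $x+dF$ with $d\in\ZZ\setminus\{0\}$. Write $\Omega:=[N]^r$ and let $N\to\infty$. We call a random set $S\subseteq\Omega$ \emph{locally random} of density $p=p(N)$ if, for every fixed $m$,
\begin{equation}\label{local}
\PP(T\subseteq S)=(1+o(1))p^{|T|}\quad\text{uniformly for }T\subseteq\Omega\text{ with }|T|\leq m.
\end{equation}
It has the \emph{Szemer\'edi property} if for every $\delta>0$, with probability $1-o(1)$, each $A\subseteq S$ with $|A|\geq\delta|S|$ contains a copy of $F$. Let $\theta(F)$ be the supremum of those $\theta$ for which every locally random set of density $p\geq N^{-\theta}$ has the Szemer\'edi property. It is known that
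\[
c_k\leq\theta(F)\leq\frac1{k-1},
\]
where $c_k>0$ is exponentially small in $k$. The lower bound comes from the transference principle of Green and Tao \cite{GT}, in the form given by Conlon, Fox and Zhao \cite{CFZ}. The upper bound is the exact threshold for fully independent sets, found by Kohayakawa, \L uczak and R\"odl \cite{KLR} for $P_3$ and by Conlon and Gowers \cite{CG} and Schacht \cite{Schacht} in general.

The problem addressed here is whether transference can reach the random threshold once all correlations of bounded order are available, that is, whether $\theta(F)=1/(k-1)$. We answer this in the negative, and for corners we determine $\theta(F)$ up to a polynomial factor in the dimension.

\begin{thm}\label{main}
We have $\theta(P_3)\leq3/8$, and $\theta(P_k)\leq k^{-2+o(1)}$ as $k\to\infty$. Moreover, for every $r\geq2$,
\[
\frac{1}{(r+1)2^{r+1}}\leq\theta(C_r)\leq\frac{r+1}{2^{r-1}}.
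\]
\end{thm}

The problem arises in the study of narrow progressions. Tao and Ziegler \cite{TZ} proved that a dense subset of the primes up to $X$ contains a $k$-term progression with common difference at most $(\log X)^B$, for some $B=B(k)$. Shao obtained any $B>(k-1)2^{k-2}$ in \cite{Shao1}, and recently any $B>k2^{k-3}$ in \cite{Shao2}. The random threshold leads one to expect that any $B>k-1$ will do \cite{Shao2}. These proofs rest on asymptotics for bounded-order correlations of a sieve weight. The next result shows that such asymptotics cannot give the expected exponent, even if they are known for the ambient set itself and for every tuple of shifts. For $k=3$ they cannot lower Shao's exponent $3$ below $8/3$.

\begin{cor}\label{narrow}
Suppose that $k=3$ and $B<8/3$, or that $\eps>0$, $k\geq k_0(\eps)$ and $B<k^{2-\eps}$. For every large $X$ there are sets $A\subseteq S\subseteq[2X]$ with the following properties.
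\begin{enumerate}[(i)]
\item For every fixed $m$, uniformly in distinct $h_1,\ldots,h_m\in[X]$,
\[
\#\{n\in[X]:n+h_1,\ldots,n+h_m\in S\}=(1+o(1))\frac{X}{(\log X)^m}.
\]
\item We have $|A|\geq3^{-k}|S|$, and $A$ contains no $k$-term progression with common difference between $1$ and $(\log X)^B$.
\end{enumerate}
\end{cor}

Random graphs of limited independence were studied by Alon and Nussboim \cite{AN}, and the classical obstruction to sparse counting is Alon's pseudorandom triangle-free graph \cite{Alon}. The closest precedent for our construction is due to Sah, Sawhney, Tidor and Zhao \cite{SSTZ}. They found sparse graphs in which the count of each fixed subgraph is distorted by a constant factor for every triangle it contains. In the last two examples some small subgraph count differs from its random value, whereas \eqref{local} allows no such discrepancy.

Our construction has two stages. In Section \ref{secweights} we build weights of size $N^{o(1)}$ whose correlations are prescribed on the copies of $F$ and trivial otherwise. This is an arithmetic counterpart of the phenomenon in \cite{SSTZ}, with the extra feature that copies can be excluded altogether. In Section \ref{secmain} we use these weights to impose a linear constraint on hidden labels, sample a sparse set, and correct the remaining correlations by random deletion. Two lemmas are proved in the appendices.

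\section{Weights with prescribed correlations}\label{secweights}

Throughout this section $F$ and an integer $m\geq2$ are fixed. An \emph{oriented copy} is a tuple $(y_0,\ldots,y_{k-1})\in\Omega^k$ with $y_j=y_0+dv_j$ for some integer $d\neq0$. We use the convention $0^0=1$. Our goal is the following.

\begin{prop}[Prescribed correlations]\label{kernel}
Fix a finite set $\Lambda$ and a function $W\colon\Lambda^k\to[0,3]$. For every labelling $s\colon\Omega\to\Lambda$ there is a random function $\nu\colon\Omega\to[0,N^{o(1)}]$ such that
\begin{equation}\label{kerneleq}
\E\prod_{y\in T}\nu(y)=\prod_{(y_0,\ldots,y_{k-1})}W\big(s(y_0),\ldots,s(y_{k-1})\big)+o(1)
\end{equation}
whenever $|T|\leq m$, the product on the right being over the oriented copies in $T$. Both $o(1)$ terms are uniform in $s$ and $T$. Furthermore, the support of $\nu$ never contains an oriented copy with $W(s(y_0),\ldots,s(y_{k-1}))=0$.
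\end{prop}

The last assertion requires a supply of sets without copies of $F$, whose quality we measure as follows.

\begin{definition}[$(K,\Gamma)$-weight]
Let $K,\Gamma\geq1$. A \emph{$(K,\Gamma)$-weight} is a random function $\omega\colon\Omega\to[0,K]$ whose support never contains a copy of $F$, such that $\E\omega(y)=1$ for all $y$ and
\[
\E\prod_{y\in T}\omega(y)\leq\Gamma^{|T|-1}\qquad(1\leq|T|\leq m).
\]
\end{definition}

The main tool, proved in Appendix \ref{appcoupling}, multiplies the weight of every oriented copy by a given constant.

\begin{lem}[Coupling lemma]\label{coupling}
For every $\eps>0$ there is $C=C(F,m,\eps)$ with the following property. If a $(K,\Gamma)$-weight exists and $c\in[0,3]$, then there are random functions $z\colon\Omega\to[0,K]$ and $w_0,\ldots,w_{k-1}\colon\Omega\to[0,C]$ such that:
\begin{enumerate}[(i)]
\item if $c=0$, then $\prod_jz(y_j)w_j(y_j)=0$ for every oriented copy $(y_0,\ldots,y_{k-1})$;
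\item if $1\leq|T|\leq m$ and $T_0,\ldots,T_{k-1}\subseteq T$, and $n$ is the number of oriented copies in $T_0\times\cdots\times T_{k-1}$, then
\[
\bigg|\E\prod_{y\in T}z(y)\prod_{j=0}^{k-1}\prod_{y\in T_j}w_j(y)-c^n\bigg|\leq\eps\Gamma^{|T|-1};
\]
\item $\E\, z(y)\prod_jw_j(y)$ does not depend on $y$.
\end{enumerate}
\end{lem}

We first feed the lemma its own output, in order to remove the large correlations of a Behrend set.

\begin{cor}\label{free}
There is an $(N^{o(1)},8)$-weight.
\end{cor}

\begin{proof}
By Behrend's theorem \cite{Behrend} there is a set $E\subseteq[N]$ of size $N^{1-o(1)}$ with no non-trivial $3$-term progression. Regard $E$ as a subset of $\ZZ_{3N}$, where it retains this property. Let $b\colon\ZZ^r\to\ZZ$ be a linear map with $b(v_1)=1$ and $b(v_2)=2$, and let $u\in\ZZ_{3N}$ be uniformly random. With $K:=3N/|E|=N^{o(1)}$, the function $y\mapsto K1_E(b(y)+u)$ is a $(K,K)$-weight.

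Given any $(K,\Gamma)$-weight with $\Gamma\geq8$, apply Lemma \ref{coupling} with $c=0$ and $\eps=2^{-m-1}$. Let $\mu$ be the mean in (iii), so that $|\mu-1|\leq\eps$ by (ii), and put $\omega':=\mu^{-1}z\prod_jw_j$. By (i) the support of $\omega'$ contains no copy of $F$. For $2\leq|T|\leq m$, (ii) gives
\[
\E\prod_{y\in T}\omega'(y)\leq2+2\eps\Gamma^{|T|-1}\leq(\Gamma/2)^{|T|-1}.
\]
Thus $\omega'$ is a $(2C^kK,\Gamma/2)$-weight. After $o(\log N)$ repetitions the second parameter is at most $8$, and the first is still $N^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel} assuming Lemma \ref{coupling}]
Independently for each $\sigma\in\Lambda^k$, apply Lemma \ref{coupling} with $c=W(\sigma)$ and the weight from Corollary \ref{free}, obtaining $z^\sigma$ and $w_j^\sigma$. Here we let $\eps\to0$ so slowly that $C\leq\log N$. Set
\[
\nu(y):=\prod_{\sigma\in\Lambda^k}\Big(z^\sigma(y)\prod_{j:\,\sigma_j=s(y)}w^\sigma_j(y)\Big).
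\]
Then $\nu\leq N^{o(1)}$. The expectation in \eqref{kerneleq} factorises over $\sigma$, and each factor is evaluated by (ii) with $T_j=\{y\in T:s(y)=\sigma_j\}$. Every oriented copy in $T$ is counted for exactly one $\sigma$, which proves \eqref{kerneleq}. The statement about the support follows from (i).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Fix $\eps\in(0,1)$, and define
\[
\beta(P_3):=\frac38,\qquad\beta(P_k):=k^{-2+\eps}\quad(k\geq k_0(\eps)),\qquad\beta(C_r):=\frac{r+1}{2^{r-1}}.
\]
From now on $F$ is one of these patterns and $\beta=\beta(F)$. The upper bounds in Theorem \ref{main} are consequences of the following statement.

\begin{thm}[Planted copy-free sets]\label{planted}
There is $\delta\geq3^{-k}$, equal to $3^{-\lceil k/2\rceil}$ for progressions, with the following property. Let $\theta>\beta$ and $0<p\leq N^{-\theta}$. Then there are random sets $A\subseteq S\subseteq\Omega$ such that $S$ is locally random of density $p$, the set $A$ never contains a copy of $F$, and
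\[
\PP(T\subseteq A)=(1+o(1))(\delta p)^{|T|}\quad\text{uniformly for }|T|\leq2.
\]
\end{thm}

The lower bound uses the relative multidimensional Szemer\'edi theorem. For a point $y$ with $r$ coordinates put $\ell_i(y):=y_i$ for $1\leq i\leq r$, and $\ell_0(y):=y_1+\cdots+y_r$. Given $u=(u_0,\ldots,u_r)$, let $\pi_j(u)$ be the unique point with
\begin{equation}\label{cornercoords}
\ell_i(\pi_j(u))=u_i\quad\text{for all }i\neq j.
\end{equation}
Then $\pi_j(u)=x+dv_j$, where $x=(u_1,\ldots,u_r)$ and $d=u_0-u_1-\cdots-u_r$.

\begin{thm}[{Conlon, Fox and Zhao \cite[Theorem 3.1]{CFZ}}]\label{cfz}
Let $G=\ZZ_{2N}$, and suppose that $\nu\colon G^r\to[0,\infty)$ satisfies
\begin{equation}\label{lfc}
\E_{u^{(0)},u^{(1)}\in G^{r+1}}\prod_{j=0}^r\ \prod_{\omega\in\{0,1\}^{\{0,\ldots,r\}\setminus\{j\}}}\nu\Big(\pi_j\big((u_i^{(\omega_i)})_{i\neq j}\big)\Big)^{n_{j,\omega}}=1+o(1)
\end{equation}
for all exponents $n_{j,\omega}\in\{0,1\}$. If $0\leq f\leq\nu$ and $\E f\geq\delta$, then $\E_{x,d}\prod_jf(x+dv_j)\geq c(r,\delta)>0$ for large $N$.
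\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{planted}]
Take $\beta<\theta<r$ and $p=N^{-\theta}$ in Theorem \ref{planted}. By Chebyshev's inequality, $|A|=(\delta+o(1))|S|$ with probability $1-o(1)$. Hence $\theta(F)\leq\beta$.

For the lower bound, let $S$ be locally random of density $p\geq N^{-\theta}$, where $\theta<1/(2n)$ and $n:=(r+1)2^r$. Embed $\Omega$ in $G^r$, and enlarge $S$ to $S'$ by adding each point outside $\Omega$ independently with probability $p$. Put $\nu=p^{-1}1_{S'}$, and let $Y$ be one of the averages in \eqref{lfc}. It has at most $n$ factors. Their arguments are bijective functions of distinct $r$-element sets of variables, so any two coincide with probability at most $1/(2N)$. By \eqref{local},
\[
\E Y=1+o(1)+O(p^{-n}/N)\quad\text{and}\quad\E Y^2=1+o(1)+O(p^{-2n}/N).
\]
So with probability $1-o(1)$ all the conditions \eqref{lfc} hold, and also $|S|=(1+o(1))pN^r$. If $A\subseteq S$ has positive relative density, Theorem \ref{cfz} applies to $f=p^{-1}1_A$. The terms with $d=0$ contribute $O(p^{-r}/N)=o(1)$, so $A$ contains a non-trivial corner modulo $2N$. Since $A\subseteq[N]^r$, this is a corner in $\ZZ^r$.
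\end{proof}

\begin{proof}[Proof of Corollary \ref{narrow} assuming Theorem \ref{planted}]
We may assume that $\eps<1$. Choose $B'$ with $\max(B,1)<B'<1/\beta$, and put $N=\lfloor(\log X)^{B'}\rfloor$ and $p=1/\log X$. Cover $[2X]$ by consecutive intervals of length $N$, place an independent sample of the pair from Theorem \ref{planted} in each, and restrict to $[2X]$. Remove from $A$ the last $\lceil(\log X)^B\rceil$ points of every interval. A progression in $A$ with common difference at most $(\log X)^B$ would then lie in a single interval, so there is none.

The counts in (i) have expectation $(1+o(1))X/(\log X)^m$, and $\E|A|=(\delta+o(1))\E|S|$. Resampling one interval changes any of these quantities by $O(mN)$. By the bounded differences inequality, each is within $X^{2/3}$ of its mean except with probability $\exp(-X^{1/3-o(1)})$, for $m\leq\log\log X$. A union bound over $m$ and the shifts completes the proof.
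\end{proof}

We now describe the labels behind Theorem \ref{planted}. In an oriented copy, give $y_j$ the \emph{role} $j$ if $F$ is a corner, and the role $\min(j,k-1-j)$ if $F$ is a progression. A copy has $\chi$ orientations, where $\chi=1$ for corners and $\chi=2$ for progressions, and roles do not depend on the orientation. Let $\Lambda$ be the vector space over $\FF_3$ with one coordinate for each role. To a copy $\tau$ attach the linear form
\[
\rho_\tau(s):=\sum_{y\in\tau}s(y)_{\text{role of }y\text{ in }\tau}\qquad(s\in\Lambda^\Omega).
\]
A \emph{circuit} is a minimal family of copies whose forms are linearly dependent, and its \emph{support} is the union of its members. Circuits play the part that even covers play for random parity constraints, as in \cite{FKO}. The next lemma, proved in Appendix \ref{appcircuits}, shows that a bounded set seldom extends to a circuit at density below $N^{-\beta}$.

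\begin{lem}[Circuits are rare]\label{circuits}
For each $T\subseteq\Omega$ with $|T|\leq m$ there is a family $\cU(T)$ of non-empty subsets of $\Omega\setminus T$, each of size at most $m$, such that:
\begin{enumerate}[(i)]
\item $\cU(T)$ has $O_{F,m}(N^{\beta u})$ members of size $u$;
\item if the support $V$ of a circuit satisfies $|V|\leq m$, $V\cap T\neq\emptyset$ and $V\not\subseteq T$, then $V$ contains a member of $\cU(T)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{planted} assuming Lemma \ref{circuits}]
It is enough to obtain \eqref{local} for each fixed $m\geq2$ separately, since we may then let $m$ grow slowly with $N$.

Choose $s\in\Lambda^\Omega$ uniformly. Apply Proposition \ref{kernel}, with $2m$ in place of $m$, to the function $W$ that gives an orientation of $\tau$ the value $3^{1/\chi}$ if $\rho_\tau(s)=1$ and $0$ otherwise. Given $s$ and $\nu$, form $S_0$ by including each $y$ independently with probability $p\nu(y)$, which is at most $1$ for large $N$.

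Let $n(T)$ be the dimension of the space of linear relations among the forms $\rho_\tau$ with $\tau\subseteq T$. The equations $\rho_\tau(s)=1$ have a common solution: let the role-$0$ coordinate of every label be $\chi^{-1}\in\FF_3$, and let the other coordinates vanish. Hence, for $|T|\leq2m$,
\begin{equation}\label{excess}
\frac{\PP(T\subseteq S_0)}{p^{|T|}}=\E_s\prod_{\tau\subseteq T}3\cdot1_{\rho_\tau(s)=1}+o(1)=3^{n(T)}+o(1).
\end{equation}

To cancel the factor $3^{n(T)}$, give each copy $\tau$ a uniformly random value $b_\tau\in\FF_3$, independently of everything else. Call a circuit with relation $\sum\lambda_\tau\rho_\tau=0$ \emph{faulty} if $\sum\lambda_\tau b_\tau\neq0$. Obtain $S$ from $S_0$ by deleting the support of every faulty circuit whose support lies in $S_0$ and has at most $m$ points.

Let $|T|\leq m$, and let $\mathcal E$ be the event that $T\subseteq S_0$ and no faulty circuit is supported in $T$. The relations of circuits span all relations, so the second condition has probability exactly $3^{-n(T)}$. By \eqref{excess}, $\PP(\mathcal E)=(1+o(1))p^{|T|}$. Now $T\subseteq S$ implies $\mathcal E$. If $\mathcal E$ holds but $T\not\subseteq S$, then Lemma \ref{circuits} gives $T\cup U\subseteq S_0$ for some $U\in\cU(T)$. By \eqref{excess} this has probability
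\begin{equation}\label{loss}
\ll_{F,m}p^{|T|}\sum_{u=1}^m(N^\beta p)^u=o(p^{|T|}).
\end{equation}
This proves \eqref{local}.

Finally put $A:=\{y\in S:s(y)=0\}$ and $\delta:=1/|\Lambda|$. Every copy $\tau\subseteq S_0$ has $\rho_\tau(s)=1$, by the last part of Proposition \ref{kernel}, so $A$ contains no copy. A set $T$ with $|T|\leq2$ contains no copy either, so \eqref{kerneleq} and \eqref{loss} give $\PP(T\subseteq A)=(1+o(1))(\delta p)^{|T|}$.
\end{proof}

\section{Remarks}

We have not determined $\theta(P_3)$, and we have not tried to separate $\theta(P_k)$ from $1/(k-1)$ for small $k\geq4$. For large $k$ it remains open whether $\theta(P_k)$ decays polynomially or exponentially.

Corollary \ref{narrow} does not contradict the expected exponent $k-1$ for the primes. It shows that a proof needs more than qualitative asymptotics for correlations of fixed order. Our error terms decay slowly, so arguments that exploit strong error terms, or correlations of growing order, are not ruled out.

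\appendix

\section{The coupling lemma}\label{appcoupling}

The function $w_0$ will force a point $y_0$ to lie near a zero of one of many random affine maps. Under that map, each of the other points of a copy $y_0+dF$ determines nearly the same element of $\TT=\mathbb{R}/\ZZ$. This gives them access to common random bits, which unrelated points almost never share.

\begin{proof}[Proof of Lemma \ref{coupling}]
Fix an integer $L\geq1$ and linear maps $a_j\colon\ZZ^r\to\ZZ$ with $a_j(v_j)=L$ for $1\leq j<k$. They induce maps $\TT^r\to\TT$. Write $\|\cdot\|$ for the sup-distance to $0$ on a torus. Let $\kappa>0$ be small in terms of $F$, let $q$ be a large integer, and put
\[
\eta:=q^{-1/(2m)},\qquad M:=\lfloor\eta q^r\rfloor,\qquad\gamma:=(2\kappa/q)^r.
\]
Implied constants may depend on $F$ and $m$. Partition $\TT$ into $q$ equal half-open arcs, and write $I^-$ and $I^+$ for the neighbours of an arc $I$.

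\medskip\noindent\textbf{Construction.}
For each $i\in[M]$ take the following, all independent: uniform $\alpha_i\in\TT$ and $\zeta_i\in\TT^r$; a sample $\omega_i$ of the given weight; and variables $\xi_{ij}(I)\in\{0,1\}$ of mean $1/3$, for $1\leq j\leq k-2$ and each arc $I$. Set
\[
g_i(y):=\alpha_iy+\zeta_i,\qquad h_{ij}(y):=a_j(g_i(y)).
\]
For each $y$ the pair $(\alpha_i,g_i(y))$ is uniform on $\TT\times\TT^r$. At the index $i$, we say that
\begin{itemize}
\item $y$ is \emph{marked} if $\|g_i(y)\|\leq\kappa/q$, an event of probability $\gamma$;
\item $y$ is \emph{central} if $\|Lg_i(y)\|\leq1/(\kappa q)$;
\item $(y,j)$ is \emph{active}, for $j\geq1$, if $\|Lg_i(y)-h_{ij}(y)v_j\|\leq1/q$ and $\|h_{ij}(y)\|>1/q$.
\end{itemize}
Let $z(y)=1$ if $y$ is central at no index, let $z(y)=\omega_i(y)$ if $y$ is central at $i$ alone, and let $z(y)=0$ otherwise. Put
\[
w_0(y):=\frac{\#\{i:y\text{ is marked at }i\}}{\gamma M},\qquad w_j(y):=\prod_{i=1}^Mw_{ij}(y)\quad(j\geq1).
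\]
Here $w_{ij}(y)=1$ unless $(y,j)$ is active at $i$. In that case, with $I$ the arc containing $h_{ij}(y)$,
\[
w_{ij}(y):=\begin{cases}27\,\xi_{ij}(I^-)\xi_{ij}(I)\xi_{ij}(I^+)&\text{if }j\leq k-2,\\[1mm]
1+(c-1)\prod_{l=1}^{k-2}\frac12\big(3\xi_{il}(I)-1\big)&\text{if }j=k-1.\end{cases}
\]
The product over $l$ lies in $[-1/2,1]$. So every $w_{ij}(y)$ lies in $[0,27]$, and it has mean $1$ with respect to the $\xi$. The required bounds hold with $C=\max(\gamma^{-1},27^M)$. Property (iii) holds because the $g_i(y)$ are uniform and $\E\omega_i(y)=1$.

If $x$ is marked at $i$, then for every $y$
\begin{equation}\label{marked}
Lg_i(y)=\alpha_iL(y-x)+O_F(\kappa/q),\qquad h_{ij}(y)=\alpha_ia_j(y-x)+O_F(\kappa/q).
\end{equation}
We take $\kappa$ so small that these errors, and the resulting error in $Lg_i(y)-h_{ij}(y)v_j$, are less than $1/(2q)$, and that $2\|v_j\|_\infty+1\leq1/\kappa$ for all $j$.

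\medskip\noindent\textbf{Property (i).}
Let $c=0$, let $y_j=y_0+dv_j$, and suppose that the product is non-zero. Then $y_0$ is marked at some $i$. Put $t=Ld\alpha_i$. If $\|t\|\leq2/q$, then by \eqref{marked} all the $y_j$ are central at $i$. They therefore lie in the support of $\omega_i$, which is impossible.

If $\|t\|>2/q$, then every $(y_j,j)$ with $j\geq1$ is active, and the values $h_{ij}(y_j)$ are within $1/q$ of one another. Let $I$ be the arc containing $h_{i,k-1}(y_{k-1})$. For $j\leq k-2$ the condition $w_{ij}(y_j)\neq0$ forces $\xi_{ij}(I)=1$. But then $w_{i,k-1}(y_{k-1})=c=0$, a contradiction.

\medskip\noindent\textbf{Property (ii).}
For fixed values of all $\alpha_i$ and $\zeta_i$, put
\[
X_i:=\E_\xi\prod_{j\geq1}\prod_{y\in T_j}w_{ij}(y),\qquad Z:=\E_\omega\prod_{y\in T}z(y).
\]
Then $X_i=O(1)$ and $Z\leq\Gamma^{|T|-1}$. Expanding the factors $w_0$, the expectation in (ii) becomes
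\begin{equation}\label{expand}
\E_\iota\,\E_{\alpha,\zeta}\Big[Z\prod_{i=1}^MX_i\prod_{x\in T_0}\gamma^{-1}1_{x\text{ is marked at }\iota(x)}\Big],
\end{equation}
where $\iota\colon T_0\to[M]$ is a uniformly random map.

Two distinct active pairs $(y,j)$ and $(y',j')$, with $y,y'\in T$, \emph{collide} at $i$ if $\|h_{ij}(y)-h_{ij'}(y')\|\leq3/q$. Pairs that do not collide use disjoint sets of variables $\xi$, so $X_i=1$ when there is no collision. Call $i$ \emph{disturbed} if a collision occurs at $i$ or some point of $T$ is central at $i$.

We claim that each index is disturbed with probability $O(q^{-r})$. This is clear for centrality. For a collision, write $h=h_{ij}(y)$. Activity puts $Lg_i(y)$ within $1/q$ of the circle $\TT v_j$, which has probability $O(q^{1-r})$. The collision also gives
\[
\alpha_iL(y'-y)=h(v_{j'}-v_j)+O(1/q).
\]
If $y\neq y'$, this has probability $O(1/q)$ conditionally on $g_i(y)$. If $y=y'$, then $j\neq j'$, so $h$ lies within $O(1/q)$ of a fixed set of $O(1)$ points. The same is then true of $Lg_i(y)$, which has probability $O(q^{-r})$. This proves the claim. In particular $\E\prod_{i\in J}X_i=O(1)$ for every $J\subseteq[M]$.

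Suppose first that $\iota$ has an image of size $t<|T_0|$. This happens with probability $O(M^{t-|T_0|})$. If distinct points $x,x'$ are both marked at $i$, then $\|\alpha_i(x-x')\|\leq2\kappa/q$, so all the marks hold with probability $O(\gamma^t/q)$. Since $\gamma M\asymp\eta$, the non-injective maps contribute
\[
O\big(\eta^{-m}q^{-1}\Gamma^{|T|-1}\big)=O\big(q^{-1/2}\Gamma^{|T|-1}\big)
\]
to \eqref{expand}.

Now let $\iota$ be injective. The last product in \eqref{expand} amounts to conditioning on the marks. Under this conditioning the indices remain independent and each $\alpha_i$ remains uniform. Call $i=\iota(x)$ \emph{generic} if $\|\alpha_i e\|>4/(\kappa q)$ for every non-zero integer or vector $e$ in the list
\[
L(y-x),\quad L(y-x)-a_j(y-x)v_j,\quad a_j(y-x),\quad a_j(y-x)-a_{j'}(y'-x),
\]
where $y,y'\in T$ and $j,j'\geq1$. This fails with probability $O(1/q)$. At a generic index, \eqref{marked} has three consequences.
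\begin{itemize}
\item The only central point of $T$ is $x$.
\item The pair $(y,j)$ is active exactly when $y=x+dv_j$ for a rational $d\neq0$.
\item Two active pairs collide exactly when they have the same $d$.
\end{itemize}
Hence $X_i$ is a product of one factor for each $d$. If $x+dv_j\in T_j$ for all $j\geq1$, the first $k-2$ weights force $\xi_{ij}(I)=1$, as in the proof of (i), and the factor is $c$. Here $d$ is an integer, because $v_1$ is primitive. If the pair with $j=k-1$ is missing, the factor is $1$. If a pair with $j\leq k-2$ is missing, the factor is again $1$, since $3\xi_{ij}(I)-1$ has mean zero. Thus $X_i=c^{n_x}$, where $n_x$ counts the oriented copies in $\{x\}\times T_1\times\cdots\times T_{k-1}$.

Call an index \emph{bad} if it lies in the image of $\iota$ and is not generic, or lies outside the image and is disturbed. If no index is bad, then $Z=1$ and $\prod_iX_i=c^n$. The probabilities of being bad sum to $O(1/q+Mq^{-r})=O(\eta)$. By independence,
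\[
\E\Big[1_{\text{some index is bad}}\prod_iX_i\Big]\leq\sum_i\E\big[1_{i\text{ is bad}}X_i\big]\prod_{i'\neq i}\E X_{i'}=O(\eta).
\]
Altogether \eqref{expand} equals $c^n+O(\eta\Gamma^{|T|-1})$, and (ii) follows once $q$ is large in terms of $F$, $m$ and $\eps$.
\end{proof}

\section{Counting circuits}\label{appcircuits}

We prove Lemma \ref{circuits} separately for the three kinds of pattern. Since every variable cancels in the relation of a circuit, we have the following \emph{matching property}: if a member of a circuit contains a point in some role, then another member contains that point in the same role.

The \emph{type} of a family of copies on at most $m$ numbered points records which points occupy which positions in each copy, and which of them are which elements of $T$. There are $O_{F,m}(1)$ types.

\begin{proof}[Proof of Lemma \ref{circuits} for $C_r$]
Let $\cU(T)$ consist of the sets $U=V\setminus T$ with $V$ as in (ii). Let $\cC$ be a circuit with support $V$. By \eqref{cornercoords} we may regard $\cC$ as a subset of $\ZZ^{r+1}$. The matching property says that each point of $\cC$ has, for every $j$, a partner in $\cC$ that differs from it only in coordinate $j$.

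Fix $i\in\{0,\ldots,r\}$. Call $a\notin\ell_i(T)$ a \emph{new value} if the slice $\{u\in\cC:u_i=a\}$ is non-empty. Choose $j\neq i$, and project this slice to $\ZZ^{r-1}$ by forgetting coordinates $i$ and $j$. Every point of the image has a partner in each direction, so by induction on the dimension the image has at least $2^{r-1}$ points. These give $2^{r-1}$ distinct points $y=\pi_j(u)$ with $\ell_i(y)=a$, all of which lie in $U$.

There are therefore at most $(r+1)|U|/2^{r-1}=\beta|U|$ new values in all. Each can be chosen in $O_r(N)$ ways, after which $O_{r,m}(1)$ possibilities remain for $\cC$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{circuits} for $P_3$]
To each progression attach the row vector, indexed by $\Omega$, with entries $1,-2,1$ at its three points. Let $\cC$ be a circuit as in (ii). Restricting its relation to labels whose two coordinates agree, we find a relation modulo $3$ among its rows, with all coefficients non-zero. By minimality $\cC$ does not split into two parts with disjoint supports, so some $\tau_0\in\cC$ meets both $T$ and $V\setminus T$.

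Delete the columns indexed by $T$. The row of $\tau_0$ remains non-zero, and it belongs to a family $\cD\subseteq\cC$ whose restricted rows are minimally dependent modulo $3$. Let $U$ be the part of the support of $\cD$ outside $T$, and let $\cU(T)$ consist of all sets $U$ obtained in this way. Write $u=|U|$ and $t=|\cD|$.

Every point of $U$ lies in at least two members of $\cD$. Each full row sums to zero, so in the relation for $\cD$ the terms in the deleted columns also sum to zero. They are non-zero, and there is at least one, so there are at least two. Hence $3t\geq2u+2$.

For a fixed type, the positions of the points of $U$ solve a linear system whose matrix consists of the restricted rows. Its rank over $\QQ$ is at least $t-1$. The system has at most $N^D$ solutions in $[N]^u$, where $D$ is its nullity, and
\[
D\leq u-t+1\leq(u+1)/3.
\]
This gives $D\leq3u/8$, unless $(u,t,D)$ is $(2,2,1)$ or $(5,4,2)$. It remains to exclude these cases.

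In both, every inequality above is an equality. Thus each point of $U$ lies in exactly two progressions, there are exactly two incidences with $T$, and the restricted rows satisfy a rational relation with non-zero coefficients $\mu_\tau$. No two of the progressions share two points of $U$. Indeed, their entries at those points would be proportional, and hence equal, as $(1,1)$, $(1,-2)$ and $(-2,1)$ are pairwise non-proportional. The progressions would then coincide. This excludes $t=2$.

If $t=4$, the five points of $U$ form five edges of a $K_4$ on $\cD$, and we regard the two incidences with $T$ as the sixth edge. Each $\tau$ places the numbers $\mu_\tau,\mu_\tau,-2\mu_\tau$ on its three edges, and the two numbers on every edge cancel. Take $\tau_1$ with $|\mu_{\tau_1}|$ maximal. The number $-2\mu_{\tau_1}$ can only be cancelled by some $-2\mu_{\tau_2}$, so $\mu_{\tau_2}=-\mu_{\tau_1}$. A third progression must then place opposite numbers on its edges to $\tau_1$ and $\tau_2$, which is impossible.
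\end{proof}

For long progressions we use a theorem of Gilboa and Pinchasi \cite{GP}: for every $\eps>0$, the union of $n$ arithmetic progressions of length $n$ with distinct positive differences has $\gg_\eps n^{2-\eps}$ elements. The random ordering below is a standard device for bounding contagious sets, see for instance \cite{Reichman}.

\begin{proof}[Proof of Lemma \ref{circuits} for $P_k$ with $k\geq k_0(\eps)$]
Again let $\cU(T)$ consist of the sets $U=V\setminus T$, and fix the type of the circuit $\cC$. Starting from single progressions, repeatedly merge two subfamilies whose supports share at least two points. Call the supports of the final subfamilies \emph{blocks}. Two blocks share at most one point. By induction on the merges, the positions of any two points of a block determine the positions of all its points.

Order the blocks, and place them one at a time, starting with $T$ already in place. If $a$ points of a block have been placed before its turn, call $\max(2-a,0)$ its \emph{cost}. The number of realisations of the type is at most $N$ raised to the total cost. For $y\in U$ let $\deg y$ be the number of blocks containing $y$, and define the \emph{mass} of a block $Q$ by
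\[
\mu(Q):=\sum_{y\in Q\cap U}\frac1{\deg y}.
\]
The masses sum to $|U|$. So it suffices to show that, in a uniformly random order, each block $Q$ has expected cost at most $\beta\mu(Q)$. We may assume that $|Q\cap T|\leq1$, since otherwise the cost is zero.

Suppose first that $Q\cap U$ has at least $k/8$ points of degree at least $2$. Choose disjoint sets $H_1,H_2$, each consisting of $h=\lfloor k/16\rfloor$ such points. If $Q$ has positive cost, then for some $i\in\{1,2\}$ it precedes every other block meeting $H_i$. Each of these blocks meets $H_i$ just once, so by Cauchy--Schwarz this event has probability
\[
\frac1{1+\sum_{y\in H_i}(\deg y-1)}\leq\frac2{\sum_{y\in H_i}\deg y}\leq\frac2{h^2}\sum_{y\in H_i}\frac1{\deg y}.
\]
The expected cost is therefore at most $4\mu(Q)/h^2\leq\beta\mu(Q)$.

Otherwise, all but at most $k/8+1$ points of $Q$ lie in $U$ and have degree $1$. Let $R$ be the set of pairs $(x,d)$, in both orientations, for which $x+dP_k$ belongs to the subfamily defining $Q$. Put
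\[
\phi(t):=\max_{(x,d)\in R}(x+td).
\]
This function is convex and piecewise linear with no constant piece, so it takes each value at most twice. Hence $\phi(j)$ is a point of $Q\cap U$ of degree $1$ for at least $3k/4-2$ indices $j\in\{0,\ldots,k-1\}$. For such a $j$, the partner supplied by the matching property belongs to the same subfamily. So the maximum defining $\phi(j)$ is attained by two pairs with different $d$, and the slope of $\phi$ changes at $j$.

It follows that at least $k/3$ distinct values of $|d|$ occur in $R$. By the theorem of Gilboa and Pinchasi,
\[
\mu(Q)\geq|Q|-k/8-1\gg_\eps k^{2-\eps/2}.
\]
The cost is at most $2$, which is at most $\beta\mu(Q)$ for $k\geq k_0(\eps)$.
\end{proof}

\end{document}
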